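\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[A diagonal argument for Plotkin's problem]
{A diagonal argument for Plotkin's problem on geometrically equivalent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the restricted direct product of all finitely presented
groups. G\"obel and Shelah showed that some two-generator simple group
$L$ has only the trivial homomorphism into $G$. It follows that $G$ and
$L\times G$ have the same quasiidentities without being geometrically
equivalent, contrary to a conjecture of Plotkin. Their proof rests on
Camm's construction of continuum many simple groups. We give a short
proof of the same theorem from first principles: the homomorphisms into
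$G$ are ruled out one at a time, each by a single relation.
\end{abstract}

\maketitle

Plotkin's algebraic geometry over groups compares two groups through
the radicals they define, see \cite{PPT}. For groups $G$ and $X$, the
{\it $G$-radical} $R_GX$ is the intersection of the kernels of all
homomorphisms $X\to G$. The {\it $G$-closure} $\overline N^G$ of a
normal subgroup $N$ of $X$ is the preimage of $R_G(X/N)$ in $X$.

\begin{definition}
Groups $G$ and $H$ are called geometrically equivalent if
$\overline N^G=\overline N^H$ whenever $N$ is a normal subgroup of a
finitely generated free group.
\end{definition}

A {\it quasiidentity} is a universally quantified implication
$$w_1=1\wedge\dots\wedge w_r=1\ \rightarrow\ w=1,$$
with $w_1,\dots,w_r,w$ group words. Geometrically equivalent groups have
the same quasiidentities, and for nilpotent groups the converse holds
\cite{PPT}. Plotkin conjectured the converse in general
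\cite[Problem 14.71]{KM}. G\"obel and Shelah \cite{GS} disproved this by
Theorem~\ref{main} below. Other negative answers are in \cite{MR,BG}.

The difficulty in \cite{GS} lies in a quoted theorem of Camm \cite{Ca},
that there are $2^{\aleph_0}$ two-generator simple groups up to
isomorphism. Camm obtains them by proving certain amalgams of free
groups to be simple. One could use instead the theorem of Goryushkin
\cite{Go} and Schupp \cite{Sc} that every countable group embeds in a
two-generator simple group. Its proofs begin with embeddings into
countable simple groups, and Schupp's also uses small cancellation
theory; see the account in \cite{Su}.

The proof given here needs only reduced words in a free group and Zorn's
lemma. From Camm we take the idea of gluing two free groups along
subgroups of infinite rank, but we need to know only that the result is
nontrivial. We then pass to a simple quotient, as Higman did in
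\cite{Hi}. Relations which force a group to collapse are familiar from
constructions of Adian--Rabin type, such as \cite{Sc}. What we add is
the presentation in Lemma~\ref{nontrivial} and the diagonal choice of
its exponents.

\medskip

In the free group $F$ on $x,y$, put $u_0=x^2$ and
$$u_n=u_n(x,y)=(xy^n)\,x\,(xy^n)^{-1}\qquad(n\ge1).$$
These words are a variant of the free family of conjugates used in
\cite{HNN}.

\begin{lemma}\label{free}
The elements $y,u_0,u_1,u_2,\dots$ freely generate a subgroup of $F$.
\end{lemma}

\begin{proof}
A nonempty reduced word in $u_0,u_1,\dots$ can be written as
$$x\,y^{n_1}x^{k_1}y^{n_2-n_1}x^{k_2}\cdots
y^{n_r-n_{r-1}}x^{k_r}y^{-n_r}x^{-1},$$
where $n_i\ne n_{i+1}$, $k_i\ne0$, and $k_i$ is even if $n_i=0$. If
$r=1$ and $n_1=0$, this is $x^{k_1}$. Otherwise powers can merge only at
the two ends, giving $x^{1+k_1}$ if $n_1=0$ and $x^{k_r-1}$ if $n_r=0$.
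These exponents are odd, hence nonzero. So in every case the reduced
form in $F$ begins and ends with $x^{\pm1}$. No cancellation occurs when
such words alternate with nonzero powers of $y$.
\end{proof}

The next proof is the classical realization of an amalgam by
permutations, compare B.~H.~Neumann \cite{Ne}.

\begin{lemma}\label{nontrivial}
For every choice of exponents $e_n\in\{1,2\}$, the group
$$P=\bigl\langle\,a,b\ \bigm|\ u_n(a,b^2)=u_n(b,a^2)^{e_n}\quad
(n\ge1)\,\bigr\rangle$$
is nontrivial.
\end{lemma}

\begin{proof}
A free family stays free when its members are permuted or replaced by
nonzero powers. So by Lemma~\ref{free} there is an isomorphism
$\theta:U\to V$ between subgroups of $F$ with
$$\theta(y)=x^2,\qquad \theta(x^2)=y,\qquad
\theta(u_n)=u_n^{e_n}\quad(n\ge1).$$
View $F$ as a group of permutations of $F\times\mathbb N$, acting by left
multiplication on the first coordinate. Both $U$ and $V$ act freely with
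exactly $\aleph_0$ orbits. Choose orbit representatives $p_0,p_1,\dots$
for $U$ and $q_0,q_1,\dots$ for $V$. Then $\tau(up_i)=\theta(u)q_i$
defines a permutation $\tau$ of $F\times\mathbb N$, and
$$u=\tau^{-1}\theta(u)\tau\qquad(u\in U).$$
Put $z=\tau^{-1}x\tau$. Taking $u=y$ and $u=x^2$ gives $y=z^2$ and
$x^2=\tau^{-1}y\tau$. Taking $u=u_n$ for $n\ge1$ now gives
$$u_n(x,z^2)=u_n(x,y)=\tau^{-1}u_n(x,y)^{e_n}\tau=u_n(z,x^2)^{e_n}.$$
Thus the permutations $x,z$ satisfy the relations of $P$, and $x\ne1$.
\end{proof}

As in \cite{GS}, let $G$ be the restricted direct product of the finitely
presented groups, one from each isomorphism class. This group is
countable, because the set of finite presentations is.

\begin{theorem}[G\"obel--Shelah]\label{main}
There is a two-generator simple group $L$ such that, for $H=L\times G$,
we have $R_GL=L$ and $R_HL=1$. The groups $G\le H$ have the same
quasiidentities, but they are not geometrically equivalent.
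\end{theorem}

\begin{proof}
List the pairs of elements of $G$ as $(g_n,h_n)$, $n\ge1$. The elements
$$s_n=u_n(g_n,h_n^2),\qquad t_n=u_n(h_n,g_n^2)$$
are conjugates of $g_n$ and $h_n$ respectively. Form the group $P$ with
$$e_n=1\ \text{ if }s_n\ne t_n,\qquad e_n=2\ \text{ if }s_n=t_n.$$
A homomorphism $P\to G$ sends $(a,b)$ to some $(g_n,h_n)$, and the $n$th
relation gives $s_n=t_n^{e_n}$. By the choice of $e_n$, this is possible
only if $s_n=t_n=t_n^2$. Then $s_n=t_n=1$, so $g_n=h_n=1$. Hence every
homomorphism $P\to G$ is trivial.

By Lemma~\ref{nontrivial} we have $P\ne1$, and the union of a chain of
proper normal subgroups of $P$ cannot contain both $a$ and $b$. So Zorn's
lemma gives a simple quotient $L$ of $P$. Every homomorphism $L\to G$ is
trivial, that is, $R_GL=L$.

We finish as in \cite{GS}. Since $L$ embeds in $H$, we have $R_HL=1$.
Writing $L=F/N$, we get $\overline N^G=F\ne N=\overline N^H$, so $G$ and
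$H$ are not geometrically equivalent. Every quasiidentity of $H$ holds in
its subgroup $G$. Conversely, let $\bigwedge_{i\le r}w_i=1\rightarrow w=1$
be a quasiidentity of $G$ in the variables $x_1,\dots,x_m$. It holds in
$\langle x_1,\dots,x_m\mid w_1,\dots,w_r\rangle$, which embeds in $G$.
So $w$ lies in the normal closure of $w_1,\dots,w_r$ in the free group,
and the quasiidentity holds in all groups, including $H$.
\end{proof}

We close with two remarks, neither of which was needed above. First, the
construction also recovers the statement quoted from Camm. The
calculation with $s_n$ and $t_n$ shows that only the pair $(1,1)$, in any
group, satisfies the relations for two different sequences $(e_n)$.
Choosing a simple quotient for each sequence therefore gives
$2^{\aleph_0}$ distinct maximal normal subgroups of $F$. Only countably
many of them give a quotient of any one isomorphism type.

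Second, if one wants only a counterexample to the conjecture, without the
simple group $L$, a standard group which is approximated by finite groups
but is not residually finite will do (see \cite{VG}). Let $K$ be
generated by the permutations $s=(0\ 1)$ and $t:i\mapsto i+1$ of
$\mathbb Z$. It contains the group $S$ of all finitely supported
permutations. Any word in $s,t$ is freely equal to $t^kv$, where $v$ is a
product of conjugates $t^is^{\pm1}t^{-i}$. On $\mathbb Z$, and likewise
on $\mathbb Z/m$ for all large $m$, it acts trivially exactly when $k=0$
and $v=1$ in $S$. So a quasiidentity which fails in $K$ fails in a finite
symmetric group, and hence $S$ and $K$ have the same quasiidentities. But
a homomorphism $K\to S$ kills some $t^m$ with $m\ge3$. It thus identifies
$(0\ 1)$ with $(m\ \,m{+}1)$, which commutes with $(1\ 2)$. Therefore
$1\ne[(0\ 1),(1\ 2)]\in R_SK$, whereas $R_KK=1$.

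\end{document}
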